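# The Lusin area function and the critical exponent for $g_\lambda^*$ on localized BMO over doubling spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Nakai and Yang proved that the Lusin area function and the $g_\lambda^*$ function map $\mathrm{BMO}_\rho$ to $\mathrm{BLO}_\rho$ on a doubling metric measure space. They assumed annular decay for the first operator, and $\lambda>3n$ for the second, where $n$ is a doubling exponent. They left open whether annular decay is needed and whether $\lambda>n$ suffices. We remove annular decay and determine the exact range of $\lambda$ in their theorem on every doubling space. It is $\lambda>n_*$, where $n_*\le n$ is the infimum of the doubling exponents of the measures $w\,d\mu$, $w\in A_\infty(\mu)$. The range can include exponents for which $g_\lambda^*$ is unbounded on $L^2$.

## 1. Introduction

### Setting

Let $(X,d)$ be a metric space with a regular Borel measure $\mu$ for which all open balls have finite positive measure. Put $V(x,r)=\mu(B(x,r))$. We assume that $\mu$ is doubling, and call $n>0$ a *doubling exponent* of $\mu$ if
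$$V(x,\alpha r)\le C\alpha^nV(x,r)\qquad(x\in X,\ r>0,\ \alpha\ge1).\tag{1.1}$$
We write $\langle h\rangle_E$ for the $\mu$-average of $h$ over $E$. A function $\rho:X\to(0,\infty)$ is *admissible* if, for some $C_0,k_0>0$,
$$\rho(y)\le C_0\,\rho(x)\big(1+d(x,y)/\rho(y)\big)^{k_0}\qquad(x,y\in X).\tag{1.2}$$
Call $B(x,r)$ *large* if $r\ge\rho(x)$, and *small* otherwise. Define
$$\|f\|_{\mathrm{BMO}_\rho}=\sup_{B\text{ small}}\big\langle|f-\langle f\rangle_B|\big\rangle_B+\sup_{B\text{ large}}\langle|f|\rangle_B .$$
The quantity $\|f\|_{\mathrm{BLO}_\rho}$ is defined in the same way, with $\operatorname{ess\,inf}_Bf$ in place of $\langle f\rangle_B$.

Let $(Q_t)_{t>0}$ be integral operators with jointly measurable kernels. As in [8], we assume that for some $\gamma,\delta_1,\delta_2>0$,
$$|Q_t(y,x)|\le \frac{C}{V(y,t+d(x,y))}\Big(\frac t{t+d(x,y)}\Big)^{\gamma}\Big(\frac{\rho(y)}{t+\rho(y)}\Big)^{\delta_1},\tag{Q1}$$
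$$\Big|\int_XQ_t(y,x)\,d\mu(x)\Big|\le C\Big(\frac t{t+\rho(y)}\Big)^{\delta_2},\tag{Q2}$$
$$\|g(f)\|_2\le C\|f\|_2,\quad\text{where}\quad g(f)^2=\int_0^\infty|Q_tf|^2\,\frac{dt}t.\tag{Q3}$$
No regularity of the kernels is assumed. The constants in (1.1), (1.2) and (Q1)–(Q3) are called *structural*. For $\alpha,\lambda>0$ put
$$S_\alpha(f)(x)^2=\int_0^\infty\!\!\int_{d(x,y)<\alpha t}|Q_tf(y)|^2\,\frac{d\mu(y)}{V(y,t)}\frac{dt}t,$$
$$g_\lambda^*(f)(x)^2=\int_0^\infty\!\!\int_X\Big(\frac t{t+d(x,y)}\Big)^\lambda|Q_tf(y)|^2\,\frac{d\mu(y)}{V(y,t)}\frac{dt}t .$$
The Lusin area function is $S=S_1$.

### Previous results

The best results I know in this generality are those of Lin, Nakai and Yang [8, Theorems 3.1 and 3.2]. They prove $\|G(f)^2\|_{\mathrm{BLO}_\rho}\lesssim\|f\|_{\mathrm{BMO}_\rho}^2$ in two cases:

* $G=S$, provided $X$ has *annular decay*: $V(x,r+s)-V(x,r)\le C(s/r)^\delta V(x,r)$ for some $\delta>0$ and all $0<s<r$;
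* $G=g_\lambda^*$, provided $\lambda>3n$.

They leave open whether doubling alone suffices for $S$ [8, Introduction], and whether $\lambda>n$ suffices for $g_\lambda^*$ [8, Remark 3.2(ii)]. Their extension to Morrey–Campanato spaces [9] keeps the annular decay hypothesis for $S$.

For classical convolution kernels on $\mathbb R^N$, the range $\lambda>N$ is due to Meng and Yang [11]. The localized theory for Schrödinger operators goes back to [3], and the BLO estimate for $g$ on RD-spaces is in [14]. The recent papers [6] (on $\mathrm{CMO}_L$) and [7] (on BLO) work on $\mathbb R^N$. I know of no work that settles either question of [8] on general doubling spaces.

### Results

For $\alpha\ge1$ define the *mean doubling function*
$$\Theta(\alpha)=\sup_{x\in X,\ r>0}\ \frac1{V(x,r)}\int_{B(x,r)}\ \sup_{0<t\le r}\frac{V(y,t)}{V(y,t/\alpha)}\,d\mu(y),$$
and put $\Theta(\alpha)=1$ for $0<\alpha<1$. We show in Section 2 that
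$$n_*=n_*(\mu):=\lim_{\alpha\to\infty}\frac{\log\Theta(\alpha)}{\log\alpha}$$
exists. By (1.1), $0\le n_*\le n$.

**Theorem 1.** *Let $X$ be any doubling metric measure space, let $\rho$ be admissible, and assume* (Q1)–(Q3).

(a) *For every $\alpha>0$,*
$$\|S_\alpha(f)^2\|_{\mathrm{BLO}_\rho}\le C\,\Theta(\alpha)(1+|\log\alpha|)\,\|f\|^2_{\mathrm{BMO}_\rho}.$$

(b) *For every $\lambda>n_*$,*
$$\|g_\lambda^*(f)^2\|_{\mathrm{BLO}_\rho}\le C\|f\|^2_{\mathrm{BMO}_\rho}.$$

*The constants depend only on $X$, the structural constants and, in* (b), *on $\lambda$. Consequently $S$ and $g_\lambda^*$, $\lambda>n_*$, are bounded from $\mathrm{BMO}_\rho$ to $\mathrm{BLO}_\rho$.*

This answers both questions of [8]. The next theorem shows that the range in (b) is exact on every space. Write $\mathrm{BMO}_R$ for $\mathrm{BMO}_\rho$ with $\rho\equiv R$.

**Theorem 2.** *On every doubling metric measure space there is a family $(P_t)$ with the following properties. The truncations $(\mathbf 1_{t\le R}P_t)$ satisfy* (Q1)–(Q3) *for $\rho\equiv R$, with constants independent of $R>0$. Let $\mathcal N_\lambda(R)\in[0,\infty]$ be the norm on $\mathrm{BMO}_R$ of their $g_\lambda^*$ function. If $0<\lambda\le n_*$, then $\mathcal N_\lambda(R)\to\infty$ as $R\to\infty$. If in addition $X$ is bounded, then $\mathcal N_\lambda(R)=\infty$ for all $R\ge\operatorname{diam}X$.*

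Since $\mathrm{BLO}_\rho\subset\mathrm{BMO}_\rho$, the estimate in Theorem 1(b), with the stated dependence of the constant, holds on $X$ if and only if $\lambda>n_*$.

The critical exponent has a second description. Let $A_\infty(\mu)=\bigcup_{p}A_p(\mu)$ be the Muckenhoupt class, and let $\dim_A$ denote Assouad dimension.

**Theorem 3.** *We have $n_*(w\mu)=n_*(\mu)$ for every $w\in A_\infty(\mu)$, and*
$$\dim_AX\le n_*(\mu)=\inf\{s:\ s\text{ is a doubling exponent of }w\mu\text{ for some }w\in A_\infty(\mu)\}.$$
*The infimum is unchanged if $w$ is restricted to $A_1(\mu)$.*

This is an analogue, inside one $A_\infty$ class, of the theorem of Vol'berg and Konyagin [13] that on a compact space the infimum over all doubling measures is $\dim_AX$.

On a general unbounded space, Theorem 2 asserts only the failure of a uniform bound. On weighted Ahlfors regular spaces, every nondegenerate family fails for every fixed $\rho$.

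**Theorem 4.** *Let $\mu=w\sigma$, where $\sigma(B(x,r))\approx r^s$ for some $s>0$ and all $x\in X$, $r>0$, and where $w\in A_\infty(\sigma)$. Let $\rho$ be admissible. Assume* (Q1)–(Q3) *and $\|g(f)\|_2\gtrsim\|f\|_2$. Then $g_\lambda^*:\mathrm{BMO}_\rho\to\mathrm{BLO}_\rho$ is bounded if and only if $\lambda>s$. For $0<\lambda\le s$ it is not even bounded from $L^\infty$ to $\mathrm{BMO}_\rho$.*

**Examples.**

1. Let $Q_t=-t^2Le^{-t^2L}$, where $L$ is a Schrödinger or degenerate Schrödinger operator on $\mathbb R^N$, or a Schrödinger operator on the Heisenberg group $\mathbb H^k$, as in [8, Proposition 3.1]. Conditions (Q1) and (Q2) hold by [14, Section 7], and the spectral theorem gives $\|g(f)\|_2^2=\frac18\|f\|_2^2$. So the exact range is $\lambda>N$ on $\mathbb R^N$, whatever the $A_2$ weight, and $\lambda>2k+2$ on $\mathbb H^k$.

2. For $d\mu=|x|^a\,dx$ on $\mathbb R^N$ with $a>0$, the least doubling exponent is $N+a$, while $n_*=N$. The range in [8] is $\lambda>3(N+a)$, and the range asked about there is $\lambda>N+a$. For $N<\lambda\le N+a$ we have $\int(t+|x-y|)^{-\lambda}d\mu(x)=\infty$. Hence $g_\lambda^*(f)\notin L^2(\mu)$ unless $g(f)=0$ a.e., although Theorem 1(b) applies.

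3. Give $\{0,1\}^{\mathbb N}$ the metric $2^{-\min\{k:\,x_k\ne y_k\}}$ and the Bernoulli measure with weights $p<\frac12$ and $1-p$. Almost every point has arbitrarily long runs of the lighter symbol, so $\Theta(2^k)=p^{-k}$. Thus $n_*=\log_2(1/p)>1=\dim_AX$, and the critical exponent is not determined by the metric. This space also fails annular decay.

**Conventions and credit.** We use the maximal theorem and the John–Nirenberg inequality on doubling spaces (see [2]). The latter gives
$$\big\langle|f-\langle f\rangle_B|^2\big\rangle_B\lesssim\|f\|_{\mathrm{BMO}_\rho}^2\ \text{ for all }B,\qquad\langle|f|^2\rangle_B\lesssim\|f\|_{\mathrm{BMO}_\rho}^2\ \text{ for large }B,\tag{1.3}$$
with constants independent of $\rho$. The uncentred maximal operator is denoted by $M$.

Lemma 5 is the classical Carleson embedding, and Lemma 8 follows the argument of Fefferman and Stein [4]. Averaging over radii and the $A_\infty$ invariance of Carleson packing conditions are familiar devices. For change of aperture on $\mathbb R^N$, see [1, 10]. Section 5 uses the iteration of Rubio de Francia [12].

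## 2. Dilating Carleson measures

The function $V$ is lower semicontinuous, and left-continuous in the radius. So the suprema over radii in this paper can be taken over countable sets, and they are Borel functions.

The function $\Theta$ is nondecreasing and $\Theta(2\alpha)\lesssim\Theta(\alpha)$. Since $V(y,s)\approx V(x,s)$ for $y\in B(x,s)$,
$$\int_{B(x,s)}\frac{d\mu(y)}{V(y,s/\alpha)}\lesssim\Theta(\alpha)\qquad(x\in X,\ s,\alpha>0).\tag{2.1}$$

Let $X_+=X\times(0,\infty)$. For a ball $B$ of radius $r$, let $T(B)=B\times(0,r]$. For a positive Borel measure $m$ on $X_+$ put
$$\|m\|=\|m\|_\mu=\sup_B\frac1{\mu(B)}\int_{T(B)}V(y,t)\,dm(y,t).$$
This is the Carleson norm of $V\,dm$.

**Lemma 5.** *Let $h\ge0$ on $X_+$ and $H\ge0$ on $X$ be Borel functions with $h(y,t)\le H(x)$ whenever $d(x,y)<t$. Then $\int hV\,dm\lesssim\|m\|\int H\,d\mu$.*

*Proof.* By monotone convergence we may assume that $h(y,t)=0$ for large $t$. Fix $u>0$. The balls $B(y,t)$ with $h(y,t)>u$ lie in $\{H>u\}$. The basic covering lemma gives a countable disjoint subfamily $(B_i)$ such that each of these balls meets some $B_i$ of at least half its radius. Then $\{h>u\}\subset\bigcup_iT(3B_i)$, so
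$$\int_{\{h>u\}}V\,dm\le\|m\|\sum_i\mu(3B_i)\lesssim\|m\|\,\mu\{H>u\}.$$
Integrate in $u$. ∎

For $\alpha\ge1$ let $D_\alpha m$ be the image of $m$ under $(y,t)\mapsto(y,\alpha t)$, and put
$$\Lambda(\alpha)=\sup\{\|D_\alpha m\|:\|m\|\le1\}.$$
Given a Borel function $\tau:X\to(0,\infty)$, let $m_\tau$ be the image of $d\mu(y)/V(y,\tau(y))$ under $y\mapsto(y,\tau(y))$. Then $\|m_\tau\|\le1$, and for Borel $h\ge0$,
$$\int hV\,d(D_\alpha m_\tau)=\int_Xh(y,\alpha\tau(y))\,\frac{V(y,\alpha\tau(y))}{V(y,\tau(y))}\,d\mu(y).\tag{2.2}$$

**Lemma 6.** *For $\alpha\ge1$ we have $\Theta(\alpha)\le\Lambda(\alpha)\lesssim\Theta(\alpha)$. The limit defining $n_*$ exists, and $\Lambda(2^k)\ge2^{kn_*}$ for all integers $k\ge1$.*

*Proof.* Let $B$ have radius $r$. Then $\int_{T(B)}V\,d(D_\alpha m)=\int hV\,dm$, where
$$h(y,t)=\mathbf 1_B(y)\,\mathbf 1_{\alpha t\le r}\,\frac{V(y,\alpha t)}{V(y,t)}.$$
If $d(x,y)<t$, doubling gives
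$$h(y,t)\lesssim\mathbf 1_{2B}(x)\sup_{0<s\le r}\frac{V(x,s)}{V(x,s/\alpha)}.$$
Lemma 5 now yields $\Lambda\lesssim\Theta$.

Conversely, if $\tau\le r/\alpha$, then (2.2) with $h=\mathbf 1_{T(B)}$ gives
$$\int_B\frac{V(y,\alpha\tau(y))}{V(y,\tau(y))}\,d\mu(y)\le\Lambda(\alpha)\mu(B).$$
Choose $\tau(y)$ to maximize the ratio over a finite subset of $(0,r/\alpha]$, and let this subset increase to a dense set. Monotone convergence gives $\Theta\le\Lambda$.

Since $D_{\alpha\beta}=D_\alpha D_\beta$, the function $\Lambda$ is submultiplicative. By Fekete's lemma, $k^{-1}\log_2\Lambda(2^k)$ converges to its infimum. The remaining claims follow because $\Theta\approx\Lambda$ and $\Theta$ is monotone. ∎

The next lemma is what excludes the endpoint $\lambda=n_*$. Put
$$\Gamma_\lambda m=\sum_{k\ge0}2^{-k\lambda}D_{2^k}m.$$

**Lemma 7.** *If $\|\Gamma_\lambda m\|\le A\|m\|$ for some $A<\infty$ and all $m$, then $\lambda>n_*$.*

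*Proof.* We have $\Gamma_\lambda\Gamma_\lambda m=\sum_k(k+1)2^{-k\lambda}D_{2^k}m$, a sum of positive measures. Hence for every $k\ge1$,
$$(k+1)2^{k(n_*-\lambda)}\le(k+1)2^{-k\lambda}\Lambda(2^k)\le A^2 .$$
This forces $\lambda>n_*$. ∎

## 3. Proof of Theorem 1

Let $\theta=1/(1+k_0)$. Considering separately the cases $\rho(y)\ge d(x,y)$ and $\rho(y)<d(x,y)$ in (1.2), we get
$$\rho(y)\lesssim\rho(x)^\theta\big(\rho(x)+d(x,y)\big)^{1-\theta}.\tag{3.1}$$
Together with (1.2) with $x$ and $y$ exchanged, this gives $\rho(y)\approx\rho(x)$ when $d(x,y)\le4\rho(x)$.

Assume $\|f\|_{\mathrm{BMO}_\rho}\le1$. Put
$$F(y,t)=Q_tf(y),\qquad dm_f=|F(y,t)|^2\,\frac{d\mu(y)}{V(y,t)}\frac{dt}t.$$

**Lemma 8.** *We have $|F(y,t)|\lesssim\min\{1,(\rho(y)/t)^{\delta_1}\}$ and $\|m_f\|\lesssim1$.*

*Proof.* Telescoping gives $\langle|f-\langle f\rangle_B|\rangle_{2^jB}\lesssim1+j$ for all balls $B$. It also gives $|\langle f\rangle_{B(y,t)}|\lesssim1+\log(\rho(y)/t)$ for $t<\rho(y)$. By (Q1),
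$$|Q_th(y)|\lesssim\Big(\frac{\rho(y)}{t+\rho(y)}\Big)^{\delta_1}\sum_{j\ge0}2^{-j\gamma}\langle|h|\rangle_{B(y,2^jt)}.$$
For $t\ge\rho(y)$, take $h=f$; all the balls in the sum are large. For $t<\rho(y)$, take $h=f-\langle f\rangle_{B(y,t)}$ and use (Q2) for the constant. This gives
$$|F(y,t)|\lesssim1+(t/\rho(y))^{\delta_2}\big(1+\log(\rho(y)/t)\big)\lesssim1,$$
and the first claim follows.

Now let $B=B(x_0,r)$. Put $c=0$ if $B$ is large and $c=\langle f\rangle_B$ otherwise. Write $f=f_1+f_2+c$, where $f_1=(f-c)\mathbf 1_{2B}$. By (Q3) and (1.3), $\|g(f_1)\|_2^2\lesssim\mu(B)$. For $(y,t)\in T(B)$, (Q1) gives
$$|Q_tf_2(y)|\lesssim\sum_{j\ge1}\Big(\frac t{2^jr}\Big)^\gamma\langle|f-c|\rangle_{2^{j+1}B}\lesssim(t/r)^\gamma .$$
If $B$ is small, then $\rho(y)\approx\rho(x_0)$ on $B$, and (Q2) gives
$$|Q_tc(y)|\lesssim(t/\rho(x_0))^{\delta_2}\big(1+\log(\rho(x_0)/r)\big)\lesssim(t/r)^{\delta_2}.$$
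Hence $\int_0^r\int_B|F|^2\,d\mu\,dt/t\lesssim\mu(B)$. ∎

Fix $\alpha>0$ and $B=B(x_0,r)$, and put $\omega(\alpha)=\Theta(\alpha)(1+|\log\alpha|)$. Write $S_\alpha(f)^2=L_\alpha+H_\alpha$, where $L_\alpha$ is the part of the integral with $t\le r/\alpha$.

**Step 1: the local part.** If $\alpha\ge1$, then $L_\alpha(x)=(D_\alpha m_f)\{(y,s):d(x,y)<s\le r\}$. By Tonelli's theorem and Lemmas 6 and 8,
$$\int_BL_\alpha\,d\mu\le\int_{T(2B)}V\,d(D_\alpha m_f)\lesssim\Theta(\alpha)\mu(B).$$
If $\alpha<1$, then $|F|\lesssim1$ and (2.1) give $L_\alpha\le L_1+C\log(1/\alpha)$. In both cases $\langle L_\alpha\rangle_B\lesssim\omega(\alpha)$.

**Step 2: oscillation of the remaining part.** Substituting $s=\alpha t$ gives
$$H_\alpha(x)=\int_r^\infty\!\!\int_{B(x,s)}|F(y,s/\alpha)|^2\,\frac{d\mu(y)}{V(y,s/\alpha)}\frac{ds}s .$$
Let $x,x'\in B$. A pair $(y,s)$ that is counted for $x$ but not for $x'$ satisfies $d(x,y)<s\le d(x',y)$. For fixed $y$, this confines $s$ to an interval of length at most $2r$. We therefore integrate in $s$ first, which removes the need for annular decay.

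In the range $2^jr<s\le2^{j+1}r$, the interval has $ds/s$-measure at most $2^{1-j}$, and $y\in B(x,2^{j+1}r)$. Using $|F|\lesssim1$ and (2.1), we obtain
$$H_\alpha(x)\le H_\alpha(x')+C\sum_{j\ge0}2^{-j}\int_{B(x,2^{j+1}r)}\frac{d\mu(y)}{V(y,2^jr/\alpha)}\le H_\alpha(x')+C\,\Theta(\alpha).$$

**Step 3: large balls.** Suppose $r\ge\rho(x_0)$. If $x\in B$, $s>r$ and $y\in B(x,s)$, then (3.1) gives $\rho(y)\lesssim r^\theta s^{1-\theta}$. By Lemma 8 and (2.1),
$$H_\alpha(x)\lesssim\Theta(\alpha)\int_r^\infty\min\big\{1,\big(\alpha(r/s)^\theta\big)^{2\delta_1}\big\}\frac{ds}s\lesssim\omega(\alpha).$$

**Conclusion.** The three steps show that
$$\langle S_\alpha(f)^2\rangle_B\le S_\alpha(f)(x')^2+C\omega(\alpha)\quad\text{for every ball }B\text{ and every }x'\in B,\tag{3.2}$$
$$\langle S_\alpha(f)^2\rangle_B\le C\omega(\alpha)\quad\text{for every large ball }B.\tag{3.3}$$
Every ball lies in a large ball, so $S_\alpha(f)^2$ is integrable on balls, and (a) follows.

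For (b), the identity $(1+u)^{-\lambda}=\lambda\int_u^\infty(1+\alpha)^{-\lambda-1}d\alpha$ gives
$$g_\lambda^*(f)^2=\lambda\int_0^\infty S_\alpha(f)^2\,(1+\alpha)^{-\lambda-1}\,d\alpha .$$
If $\lambda>n_*$, then $\int_0^\infty\omega(\alpha)(1+\alpha)^{-\lambda-1}d\alpha<\infty$. Integrating (3.2) and (3.3) in $\alpha$ proves (b).

Finally, $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$. With the Cauchy–Schwarz inequality, this gives $\|G\|_{\mathrm{BLO}_\rho}\le2\|G^2\|_{\mathrm{BLO}_\rho}^{1/2}$ for $G\ge0$, which proves the last assertion. ∎

## 4. Proof of Theorem 2

We construct the family $(P_t)$ and show that a bound for its $g_\lambda^*$ function forces $\Gamma_\lambda$ to be bounded. Implicit constants in this section depend only on $X$ and $\lambda$.

### The family $(P_t)$

Put $\eta_{z,r}(x)=(1-d(x,z)/r)_+$. For $j\in\mathbb Z$ let $Z_j$ be a maximal $2^j$-separated subset of $X$. It is countable, and every point of $X$ is at distance less than $2^j$ from some point of $Z_j$. For each fixed $A$, the balls $B(z,A2^j)$, $z\in Z_j$, have bounded overlap.

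Let $I$ be the set of pairs $i=(z,j)$ with $z\in Z_j$ for which there is a point $z'$ satisfying $2^j\le d(z,z')\le5\cdot2^j$. Fix such a $z'$, and write
$$z_i=z,\qquad r_i=2^j,\qquad V_i=V(z_i,r_i),\qquad\eta_i=\eta_{z,r_i/2},\qquad\varphi_i=\eta_i-c_i\,\eta_{z',r_i/2}.$$
Here $c_i$ is chosen so that $\int\varphi_i\,d\mu=0$; by doubling, $c_i\approx1$. The two bumps are never simultaneously nonzero, so $\|\varphi_i\|_2^2\approx V_i$. Also $\varphi_i$ vanishes outside $B(z_i,6r_i)$, and $|\varphi_i|+r_i\operatorname{Lip}\varphi_i\lesssim1$.

We claim that, for finite sums,
$$\Big\|\sum_ib_i\varphi_i\Big\|_2^2\lesssim\sum_i|b_i|^2V_i.\tag{4.1}$$
Let $B_i^*=B(z_i,13r_i)$. If $r_i\le r_l$ and $\varphi_i\varphi_l\not\equiv0$, then $B(z_i,r_i)\subset B_i^*\cap B_l^*$. The cancellation of $\varphi_i$ and the Lipschitz bound for $\varphi_l$ give
$$\Big|\int\varphi_i\varphi_l\,d\mu\Big|\lesssim\frac{r_i}{r_l}\,\mu(B_i^*\cap B_l^*).$$
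So the left side of (4.1) is at most $C\sum_{j,j'}2^{-|j-j'|}\|u_j\|_2\|u_{j'}\|_2\lesssim\sum_j\|u_j\|_2^2$, where $u_j=\sum_{r_i=2^j}|b_i|\mathbf 1_{B_i^*}$. Bounded overlap gives $\|u_j\|_2^2\lesssim\sum_{r_i=2^j}|b_i|^2V_i$, and (4.1) follows.

For $2^{j-1}<t\le2^j$ define
$$P_t(y,x)=\sum_{i\in I:\ r_i=2^j}\frac{\eta_i(y)\varphi_i(x)}{V_i}.$$
For each $y$, at most one $\eta_i(y)$ in this sum is nonzero. Hence $P_t(y,\cdot)$ has integral zero, vanishes outside $B(y,13t)$, and satisfies
$$|P_t(y,\cdot)|+t\operatorname{Lip}P_t(y,\cdot)\lesssim1/V(y,t).\tag{4.2}$$
By the dual form of (4.1),
$$\int_0^\infty\|P_th\|_2^2\,\frac{dt}t\lesssim\sum_i\frac1{V_i}\Big|\int h\varphi_i\,d\mu\Big|^2\lesssim\|h\|_2^2 .$$
So the truncations satisfy (Q1)–(Q3) for $\rho\equiv R$, uniformly in $R$.

In the rest of this section, $g_\lambda^*$ refers to the truncation at $R$. For $y\in B(z_i,r_i/4)$ and $r_i/2<t\le r_i$ we have $P_t\varphi_i(y)=\eta_i(y)\|\varphi_i\|_2^2/V_i\gtrsim1$. Therefore
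$$g_\lambda^*(\varphi_i)(x)^2\gtrsim\big(1+d(x,z_i)/r_i\big)^{-\lambda}\qquad\text{if }r_i\le R.\tag{4.3}$$

### The main estimate

**Proposition 9.** *Let $\lambda>0$, $B=B(x_0,r)$, $\|m\|\le1$ and $R\ge\min\{r,\operatorname{diam}X\}$. Then*
$$J:=\int_{T(B)}V\,d(\Gamma_\lambda m)\lesssim\big(1+\mathcal N_\lambda(R)^2\big)\mu(B).$$

This implies Theorem 2. Indeed, suppose that $\liminf_{R\to\infty}\mathcal N_\lambda(R)<\infty$, or that $X$ is bounded and $\mathcal N_\lambda(R)<\infty$ for some $R\ge\operatorname{diam}X$. Then the proposition shows that $\Gamma_\lambda$ is bounded, and Lemma 7 gives $\lambda>n_*$.

*Proof.* We may assume $\mathcal N_\lambda(R)<\infty$.

**Step 1: discretization.** By definition,
$$J=\int_{T(B)}\ \sum_{k\ge0:\ 2^kt\le r}2^{-k\lambda}V(y,2^kt)\,dm(y,t).$$
The points with $V(y,t)=V(y,r)$ contribute at most $C\mu(B)$. Let $E$ be the set of the remaining points of $T(B)$.

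For $(y,t)\in E$, let $j$ be the largest integer with $V(y,2^{j+1})\le V(y,t)$. It exists because $V(y,t)<V(y,r)$, and it satisfies $2^{j+1}<r$ and $t<2^{j+2}$. Moreover $V(y,2^{j+2})>V(y,2^{j+1})$, so there is a point $z'$ with $2^{j+1}\le d(y,z')<2^{j+2}$. Let $z$ be the first point of $Z_j$, in a fixed enumeration, with $d(y,z)<2^j$. Then $2^j<d(z,z')<5\cdot2^j$, so $i=i(y,t):=(z,j)$ belongs to $I$. The map $(y,t)\mapsto i(y,t)$ is Borel, and
$$d(y,z_i)<r_i,\qquad t<4r_i,\qquad r_i<r/2,\qquad V_i\le V(y,2r_i)\le V(y,t).\tag{4.4}$$
Also $r_i\le\operatorname{diam}X$, so $r_i\le R$.

Put $a_i=m\{(y,t)\in E:i(y,t)=i\}$. By (4.4), every ball $B'$ satisfies
$$\sum_{(z_i,r_i)\in T(B')}a_iV_i\le\int_{T(4B')}V\,dm\lesssim\mu(B').\tag{4.5}$$
In particular $a_i\lesssim1$. For $(y,t)\in E$ and $i=i(y,t)$, (4.4) also gives
$$\sum_{k\ge0:\ 2^kt\le r}2^{-k\lambda}V(y,2^kt)\lesssim\int_{2B}\Big(1+\frac{d(x,y)}t\Big)^{-\lambda}d\mu(x)\lesssim\int_{2B}\Big(1+\frac{d(x,z_i)}{r_i}\Big)^{-\lambda}d\mu(x).$$
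By (4.3),
$$J\lesssim\mu(B)+\sum_ia_i\int_{2B}g_\lambda^*(\varphi_i)^2\,d\mu .$$

Take any finite set of indices with $a_i>0$, and form the sum $f=\sum_i\varepsilon_i\sqrt{a_i}\,\varphi_i$ over this set, with signs $\varepsilon_i=\pm1$. The average of $g_\lambda^*(f)^2$ over all choices of signs is $\sum_ia_i\,g_\lambda^*(\varphi_i)^2$. It therefore suffices to prove, for each such $f$ and for $G=g_\lambda^*(f)$, that
$$\langle G^2\rangle_{2B}^{1/2}\lesssim1+\mathcal N_\lambda(R).\tag{4.6}$$

**Step 2: $\|f\|_{\mathrm{BMO}_R}\lesssim1$.** Let $B'$ be a ball of radius $r'$, and discard the terms of $f$ that vanish on $B'$. The remaining terms with $r_i\le r'$ have $(z_i,r_i)\in T(7B')$. By (4.1) and (4.5), their sum has squared $L^2$ norm at most $C\mu(B')$.

For each scale $2^j>r'$ there are boundedly many remaining terms. The sum of all these terms has oscillation on $B'$ at most $C\sum_{2^j>r'}r'2^{-j}\lesssim1$. If $r'\ge R$, there are no such terms.

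This proves the claim. Hence $b:=\|G\|_{\mathrm{BMO}_R}\lesssim\mathcal N_\lambda(R)$.

**Step 3: $G$ drops away from $B$.** By (4.4), $f$ vanishes outside $5B$, and all its indices satisfy $(z_i,r_i)\in T(2B)$. So (4.1) and (4.5) give $\|f\|_2^2\lesssim\mu(B)$, and hence $\|f\|_1\lesssim\mu(B)$. Also $\int f\,d\mu=0$, and $P_tf(y)=0$ unless $d(y,x_0)<5r+13t$.

For $t>r$, these facts and (4.2) give $|P_tf|\lesssim(r/t)\mathbf 1_{B(x_0,18t)}$. By (2.1), the range $t>r$ contributes at most $C$ to $G(x)^2$, for every $x$.

In the range $t\le r$, only points $y\in18B$ contribute. Fix $K\ge36$ with $(42/K)^\lambda\le\frac14$. For such $(y,t)$, and for $x\notin KB$ and $x'\in2B$, we have $t+d(x,y)\ge Kr/2$ and $t+d(x',y)\le21r$. So this range contributes at most $G(x')^2/4$ to $G(x)^2$. Consequently
$$G(x)\le C+\tfrac12\inf_{2B}G\qquad(x\notin KB).\tag{4.7}$$

**Step 4: absorption.** Let $B'=2^lKB$, where $l\ge0$ is the least integer such that $2^lKr\ge R$ or $\mu(2^lKB)\ge2\mu(KB)$. By minimality and doubling, $\mu(B')\lesssim\mu(B)$. Put $A=\langle G^2\rangle_{2B}^{1/2}$. By (1.3), $A$ is finite and
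$$A\le\langle G\rangle_{B'}+Cb.$$
If $2^lKr\ge R$, then $\langle G\rangle_{B'}\le b$. Otherwise $\mu(B'\setminus KB)\ge\mu(B')/2$, and (4.7) gives
$$\langle G\rangle_{B'}\le\langle G\rangle_{B'\setminus KB}+2\big\langle|G-\langle G\rangle_{B'}|\big\rangle_{B'}\le C+\tfrac12A+2b .$$
In both cases $A\lesssim1+b$, which is (4.6). ∎

## 5. Proof of Theorem 3

**Invariance.** Let $w\in A_p(\mu)$ with $1<p<\infty$, and put $\nu=w\mu$. We use two standard facts: $\nu$ is doubling, and for some $q>1$ the reverse Hölder inequality $\langle w^q\rangle_B^{1/q}\lesssim\langle w\rangle_B$ holds on all balls. The second follows from the first and the version in [5], which has a dilated ball on the right.

Apply Lemma 5 with $h(y,t)=\mathbf 1_{T(B)}(y,t)\langle w\rangle_{B(y,t)}$ and $H=\mathbf 1_{2B}M(w\mathbf 1_{2B})$. Hölder's inequality and the maximal theorem give
$$\int_{T(B)}\nu(B(y,t))\,dm\lesssim\|m\|_\mu\,\mu(2B)\langle w^q\rangle_{2B}^{1/q}\lesssim\|m\|_\mu\,\nu(B).$$
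Thus $\|m\|_\nu\lesssim\|m\|_\mu$. The $A_p$ condition can be rewritten as
$$\Big(\frac1{\nu(B)}\int_Bw^{-p'}\,d\nu\Big)^{1/p'}\lesssim\frac{\mu(B)}{\nu(B)}.$$
This is a reverse Hölder inequality for $w^{-1}=d\mu/d\nu$ with respect to $\nu$, so the same argument gives $\|m\|_\mu\lesssim\|m\|_\nu$.

The maps $D_\alpha$ do not involve the measure on $X$. Hence the functions $\Lambda$ for $\mu$ and for $\nu$ are comparable, and Lemma 6 gives $n_*(\nu)=n_*(\mu)$. In particular, $n_*(\mu)$ is at most every doubling exponent of $\nu$.

**Construction of a weight.** Let $s>n_*$. We find $w\in A_1(\mu)$ such that $s$ is a doubling exponent of $w\mu$. For $\alpha\ge1$ put
$$M_\alpha h(y)=\sup_{t>0}\frac1{V(y,t)}\int_{B(y,\alpha t)}|h|\,d\mu .$$
Let $1<p<\infty$ and let $\tau:X\to(0,\infty)$ be Borel. By (1.1), (2.2) and Lemma 5,
$$\begin{aligned}\int_X\Big(\frac1{V(y,\tau(y))}\int_{B(y,\alpha\tau(y))}|h|\,d\mu\Big)^pd\mu(y)&\lesssim\alpha^{n(p-1)}\int\langle|h|\rangle_{B(y,t)}^p\,V\,d(D_\alpha m_\tau)\\&\lesssim\alpha^{n(p-1)}\Lambda(\alpha)\,\|Mh\|_p^p .\end{aligned}$$
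Optimizing $\tau$ as in Lemma 6 and using the maximal theorem, we get
$$\|M_\alpha\|_{L^p\to L^p}\lesssim\big(\alpha^{n(p-1)}\Lambda(\alpha)\big)^{1/p}.$$

Choose $p>1$ so close to $1$ that $(n(p-1)+n_*)/p<s$. Then $\mathcal T=\sum_{k\ge0}2^{-ks}M_{2^k}$ is bounded on $L^p(\mu)$. It is positively homogeneous and countably subadditive. Fix a ball $B_0$ and set
$$w=\sum_{j\ge0}(2\|\mathcal T\|)^{-j}\,\mathcal T^j\mathbf 1_{B_0}.$$
Then $w\in L^p(\mu)$, $w>0$ and $\mathcal Tw\le2\|\mathcal T\|w$. Thus $M_{2^k}w\lesssim2^{ks}w$ for all $k\ge0$. The case $k=0$ shows that $w\in A_1(\mu)$.

With $\nu=w\mu$ and $y\in B(x,r)$, we have
$$\nu(B(x,2^kr))\le\nu(B(y,2^{k+1}r))\le V(y,r)\,M_{2^{k+1}}w(y)\lesssim2^{ks}V(x,r)\,w(y).$$
Averaging over $y\in B(x,r)$ gives $\nu(B(x,2^kr))\lesssim2^{ks}\nu(B(x,r))$, as required.

**Assouad dimension.** Let $Z\subset B(x,r)$ be $(r/\alpha)$-separated, with $\alpha\ge1$. The balls $B(z,r/(2\alpha))$, $z\in Z$, are disjoint and lie in $B(x,2r)$. By doubling, each contributes at least a fixed positive amount to $\int_{B(x,2r)}V(y,r/\alpha)^{-1}d\mu(y)$. By (2.1), $\#Z\lesssim\Theta(\alpha)$. Hence $\dim_AX\le n_*$. ∎

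## 6. Proof of Theorem 4

Clearly $n_*(\sigma)=s$. Theorem 3 gives $n_*(\mu)=s$, and Theorem 1 gives boundedness for $\lambda>s$.

Let $0<\lambda\le s$. Hölder's inequality and the reverse Hölder inequality for $w$ give $\kappa>0$ such that
$$V(z,r)\lesssim(r/u)^\kappa V(z,u)\qquad(0<r\le u).\tag{6.1}$$
Fix $x_0$, and put $\rho_0=\rho(x_0)$ and $B_0=B(x_0,\rho_0)$. Let $0<r<\rho_0$, $z\in2B_0$ and $\eta=\eta_{z,r}$. Put $\epsilon=\min\{\gamma/2,\delta_2,1\}$. We claim that
$$|Q_t\eta(y)|\lesssim\frac{V(z,r)}{V(z,u)}\Big(\frac tu\Big)^\epsilon,\qquad\text{where }u=r+t+d(y,z).\tag{6.2}$$
If $t\ge r$ or $d(y,z)\ge2r$, then $t+d(x,y)\approx u$ for $x\in B(z,r)$, and (6.2) follows from (Q1). Otherwise $u\approx r$ and $\rho(y)\approx\rho_0>r$. Since $|\eta(x)-\eta(y)|\le(d(x,y)/r)^\epsilon$, conditions (Q1) and (Q2) give
$$|Q_t\eta(y)|\le\int|Q_t(y,x)|\,|\eta(x)-\eta(y)|\,d\mu(x)+|Q_t1(y)|\lesssim(t/r)^\epsilon .$$
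This proves (6.2).

Consider the measure $|Q_t\eta(y)|^2\,d\mu(y)\,dt/t$. By hypothesis, its total mass is at least $cV(z,r)$. By (6.1) and (6.2), the region $2^lr\le u<2^{l+1}r$, $l\ge0$, has mass at most $C2^{-l\kappa}V(z,r)$. For $A>1$, the part of this region with $t<r/A$ has mass at most $CA^{-2\epsilon}2^{-l\kappa}V(z,r)$.

So for a large constant $A$, independent of $z$ and $r$, the region $\{u\le Ar,\ t\ge r/A\}$ has mass at least $cV(z,r)/2$. On this region $t\approx r$, $d(y,z)\lesssim r$ and $V(y,t)\approx V(z,r)$. Therefore
$$g_\lambda^*(\eta_{z,r})(x)^2\gtrsim\big(1+d(x,z)/r\big)^{-\lambda}\ge\big(1+d(x,z)/r\big)^{-s}.$$

Let $Z$ be a maximal $2r$-separated subset of $2B_0$, and let $f=\sum_{z\in Z}\varepsilon_z\eta_{z,r}$ with independent random signs. Then $|f|\le1$. For $x\in B_0$, the balls $B(z,2r)$ cover $B(x,\rho_0)$. Hence
$$\begin{aligned}\mathbb E\,g_\lambda^*(f)(x)^2&\gtrsim\sum_{z\in Z}\big(1+d(x,z)/r\big)^{-s}\gtrsim\int_{B(x,\rho_0)}\frac{d\sigma(y)}{(r+d(x,y))^s}\\&\ge s\int_r^{\rho_0}\frac{\sigma(B(x,v))}{(r+v)^{s+1}}\,dv\gtrsim\log\frac{\rho_0}r .\end{aligned}$$
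The ball $B_0$ is large. By (1.3), some choice of signs gives $\|g_\lambda^*(f)\|_{\mathrm{BMO}_\rho}^2\gtrsim\log(\rho_0/r)$. Letting $r\to0$ completes the proof. ∎

## References

[1] P. Auscher, *Change of angle in tent spaces*, C. R. Math. Acad. Sci. Paris 349 (2011).

[2] R. R. Coifman and G. Weiss, *Extensions of Hardy spaces and their use in analysis*, Bull. Amer. Math. Soc. 83 (1977).

[3] J. Dziubański, G. Garrigós, T. Martínez, J. L. Torrea and J. Zienkiewicz, *BMO spaces related to Schrödinger operators with potentials satisfying a reverse Hölder inequality*, Math. Z. 249 (2005).

[4] C. Fefferman and E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972).

[5] T. Hytönen, C. Pérez and E. Rela, *Sharp reverse Hölder property for $A_\infty$ weights on spaces of homogeneous type*, J. Funct. Anal. 263 (2012).

[6] W. Li, Q. Lin and L. Song, *Littlewood–Paley operators and semigroup maximal operators on CMO spaces associated to Schrödinger operators*, arXiv:2609.07593.

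[7] S. Liang, Dongyong Yang and C. Zhang, *New characterizations of BLO spaces by heat semigroups and applications*, arXiv:2602.00479.

[8] H. Lin, E. Nakai and Dachun Yang, *Boundedness of Lusin-area and $g_\lambda^\ast$ functions on localized BMO spaces over doubling metric measure spaces*, Bull. Sci. Math. 135 (2011); arXiv:0903.4587.

[9] H. Lin, E. Nakai and Dachun Yang, *Boundedness of Lusin-area and $g_\lambda^\ast$ functions on localized Morrey–Campanato spaces over doubling metric measure spaces*, J. Funct. Spaces Appl. 9 (2011).

[10] J. M. Martell and C. Prisuelos-Arribas, *Weighted Hardy spaces associated with elliptic operators. Part I: Weighted norm inequalities for conical square functions*, arXiv:1406.6285.

[11] Y. Meng and Dachun Yang, *Estimates for Littlewood–Paley operators in $\mathrm{BMO}(\mathbb R^n)$*, J. Math. Anal. Appl. 346 (2008).

[12] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984).

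[13] A. L. Vol'berg and S. V. Konyagin, *On measures with the doubling condition*, Math. USSR-Izv. 30 (1988).

[14] Dachun Yang, Dongyong Yang and Y. Zhou, *Localized BMO and BLO spaces on RD-spaces and applications to Schrödinger operators*, Commun. Pure Appl. Anal. 9 (2010).
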